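\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newenvironment{eqc}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}
\newenvironment{prt}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}}{\end{enumerate}}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ac}{\mathrm{ac}}
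\newcommand{\tac}{\mathrm{tac}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\stab}{\mathsf{stab}}
\newcommand{\Prj}[1]{\mathsf{Prj}(#1)}
\newcommand{\GP}[1]{\mathsf{GP}(#1)}
\newcommand{\lMod}[1]{{}_{#1}\mathsf{Mod}}
\newcommand{\AcQ}{{}_{\Q,A}\mathsf{Acy}(\mathsf{Prj})}
\newcommand{\TacQ}{{}_{\Q,A}\mathsf{Tac}(\mathsf{Prj})}
\newcommand{\Ddef}{\mathsf{D}_{\mathrm{def}}}
\newcommand{\Sl}[1]{S\langle #1\rangle}
\newcommand{\Pl}[1]{P\langle #1\rangle}

\begin{document}

\title[Dg models for Q-shaped defect categories]{Dg models for total acyclicity and defect categories of Q-shaped diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

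\keywords{$\Q$-shaped diagram, totally acyclic complex, defect category, dg category, tilting object.}
\subjclass[2020]{18G25, 18G35, 18G80, 16E45.}

\begin{abstract}
To each shape $\Q$ in the sense of Holm and J{\o}rgensen we attach a dg category $\E$ with the following property. For every algebra $A$, the homotopy category of $\Q$-shaped diagrams of projective $A$-modules is equivalent to that of graded-projective dg modules over $A\otimes\E^{\op}$, and the equivalence respects acyclicity and total acyclicity. This determines Liang's $\Q$-shaped defect category. We deduce a necessary and sufficient condition for its vanishing, which removes the hypothesis on the Serre functor from theorems of Liang and of Holm and J{\o}rgensen. When the stable category of $\Q$ has a suitable tilting object, $\E$ can be replaced by an ordinary algebra $\Gamma$. The stable category of totally acyclic diagrams is then that of the Gorenstein projective $A\otimes\Gamma^{\op}$-modules; the $N$-stable equivalence is a special case.
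\end{abstract}

\maketitle

\section*{Introduction}
\noindent
{\bf In this paper} we fix a commutative noetherian hereditary ring $\kk$, a $\kk$-algebra $A$, and a small $\kk$-linear category $\Q$ as in Setup \ref{setup}, with Serre functor $\mathbb S$ and pseudo-radical $\rr$. Modules are left modules unless we say otherwise, and $\otimes$ means $\otimes_\kk$. The $\kk$-linear functors from $\Q$ to $A$-modules are called $\Q$-shaped diagrams, and they form the category $\lMod{\Q,A}$.

An acyclic complex of projective modules may lose its exactness under $\Hom_A(-,L)$ with $L$ projective. Iyengar and Krause \cite{IK06} measured this failure of total acyclicity by the defect category
$$\Ddef(A)=K_{\ac}(\Prj A)\big/K_{\tac}(\Prj A).$$
For a commutative noetherian ring, it vanishes exactly when the ring is Gorenstein; see \cite[Corollary 5.5]{IK06} and \cite[Theorem 19.5.25]{CFH24}.

In the theory of Holm and J{\o}rgensen \cite{HJ22,HJ24}, complexes are replaced by $\Q$-shaped diagrams, such as $N$-complexes, periodic complexes and differential modules. The diagrams of projective $A$-modules have a homotopy category $K^\Q(\Prj A)$. Its subcategories of acyclic and totally acyclic objects are the stable categories of Frobenius categories $\AcQ$ and $\TacQ$, and Liang \cite{Lia26} introduced the quotient
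$$\Ddef^\Q(A)=K^\Q_{\ac}(\Prj A)\big/K^\Q_{\tac}(\Prj A).$$
By \cite[Theorem 3.15]{Lia26}, the vanishing of $\Ddef(A)$ forces that of $\Ddef^\Q(A)$, and the converse holds provided that $\mathbb Sq\neq q$ for some $q\in\Q$. Under the same proviso, the commutative noetherian case had been settled in \cite[Theorem B]{HJ26}. These theorems do not describe $\Ddef^\Q(A)$ when it is nonzero, and their hypothesis excludes differential modules and all shapes given by symmetric algebras. We treat both points.

For a small dg category $R$, let $K(\Prj R)$ be the homotopy category of dg modules which are projective as graded modules. The definitions of $K_{\ac}$, $K_{\tac}$ and $\Ddef$ extend from rings to $R$; see \ref{dgmod}. Our main result holds for all $\Q$ and $A$; see Theorem \ref{thm:main}.

\begin{intthm}\label{thmA}
There is a small dg category $\E$, depending only on $\kk$ and $\Q$, such that for every $\kk$-algebra $A$ there is a triangle equivalence
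$$K^\Q(\Prj A)\simeq K(\Prj{A\otimes\E^{\op}}).$$
It restricts to equivalences between the acyclic objects and between the totally acyclic objects. In particular,
$$\Ddef^\Q(A)\simeq\Ddef(A\otimes\E^{\op}).$$
If $\Q$ has finitely many objects, then $\E$ can be taken to be a dg algebra.
\end{intthm}

The closest precedent is Jasso's description \cite{Jas25} of the $\Q$-shaped \emph{derived} category as the derived category of a tensor product of this kind, for $A$ flat or finitely generated over $\kk$. Our $\E$ can be taken to be a resolution of the dg category used there. Jasso's proof applies Keller's recognition theorem \cite{Kel94} to a set of compact generators. That method is not available here: acyclic objects are orthogonal to those generators, and even $K(\Prj A)$ need not be compactly generated \cite{Nee08}. We use instead Neeman's theorem on pure acyclic complexes of projectives, together with a finite resolution of the diagonal bimodule. The latter idea comes from Positselski's treatment of cofibrant dg algebras \cite[Section 9.4]{Pos11}. For other work on $\Q$-shaped homotopy categories, see Slaftsos and Vit\'oria \cite{SV26} and Ma and Yang \cite{MY26}.

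The proof of Theorem \ref{thmA} gives a K\"unneth formula for morphisms in $\Ddef^\Q(A)$. It shows that the functors $\Ddef(A)\to\Ddef^\Q(A)$ attached to objects with $\mathbb Sq\neq q$, proved conservative in \cite{Lia26}, are faithful; see Proposition \ref{prp:kunneth}. It also settles the vanishing problem for every shape; see Theorem \ref{thm:vanishing}.

\begin{intthm}\label{thmB}
Let $e\in\kk$ be the idempotent such that $(1-e)\kk$ is the annihilator of $\rr$. The following conditions are equivalent.
\begin{eqc}
\item $K_{\ac}(\Prj{eA})=K_{\tac}(\Prj{eA})$.
\item $\AcQ=\TacQ$.
\end{eqc}
One may replace $eA$ by $A$ for all $\kk$-algebras $A$ if and only if $e=1$.
\end{intthm}

If $\kk$ is a domain, then $e=1$ just means $\rr\neq0$. Corollary \ref{cor:gorenstein} sharpens the injective and flat parts of \cite[Theorem B]{HJ26} in the same way. Along the way we also weaken the test for total acyclicity in \cite[Theorem 2.4]{Lia26}, from Gorenstein projectivity to the vanishing of $\Ext$ in one arbitrary positive degree; see Theorem \ref{thm:criteria}.

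\begin{equation*}
\ast\ \ \ast\ \ \ast
\end{equation*}
\noindent
Extending work of Brightbill and Miemietz \cite{BM24}, Liang \cite[Theorem 4.7]{Lia26} identified the homotopy category of totally $N$-acyclic $N$-complexes with the $N$-stable category of the category $\GP A$ of Gorenstein projective modules; see also \cite{BHN16,FS24}. We show that this is an instance of tilting. A \emph{lattice} is a $\Q$-module with finite support whose values are finitely generated projective $\kk$-modules. The next result is Theorem \ref{thm:tilting}; its counterpart for derived categories is due to Gratz, Holm, J{\o}rgensen and Stevenson \cite{GHJS24} and to Jasso \cite{Jas25}.

\begin{intthm}\label{thmC}
Suppose that the stable category of lattices has a tilting object whose endomorphism algebra $\Gamma$ is projective over $\kk$ and has finite projective dimension over $\Gamma\otimes\Gamma^{\op}$. Then there are triangle equivalences
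$$K^\Q_{\tac}(\Prj A)\simeq\stab(\GP{A\otimes\Gamma^{\op}})
\quad\text{and}\quad
\Ddef^\Q(A)\simeq\Ddef(A\otimes\Gamma^{\op}).$$
\end{intthm}

Besides $N$-complexes, this covers shapes given by repetitive algebras, by mesh categories of type $\mathbb A$, and by graded exterior algebras.

\section{Preliminaries}
\noindent
This section fixes notation and collects the facts about diagrams that we need.

\begin{setup}\label{setup}
As in \cite{HJ26,Lia26}, the category $\Q$ is subject to the following conditions, which are inherited by $\Q^{\op}$.
\begin{enumerate}
\item All $\Q(p,q)$ are finitely generated projective $\kk$-modules.
\item For each $q$, the functors $\Q(q,-)$ and $\Q(-,q)$ have finite support.
\item There are an autoequivalence $\mathbb S$ of $\Q$ and natural isomorphisms $\Q(p,q)\cong\Hom_\kk(\Q(q,\mathbb Sp),\kk)$.
\item There are decompositions $\Q(q,q)=\kk\cdot\id_q\oplus\rr(q,q)$, with $\kk\cdot\id_q\cong\kk$, such that setting $\rr(p,q)=\Q(p,q)$ for $p\ne q$ defines an ideal $\rr$ of $\Q$.
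\item One has $\rr^\nu=0$ for some $\nu\geq1$.
\end{enumerate}
\end{setup}

\begin{ipg}\label{complexes}
\textbf{Complexes.} We use homological indexing, and $\Cok_nX$ denotes the cokernel of $X_{n+1}\to X_n$. Tensor products of complexes are totalized with coproducts, and Hom complexes with products.

The ring $\kk$ is a finite product of fields and Dedekind domains. Since it is hereditary, every complex of projective $\kk$-modules is a coproduct of two-term complexes of projectives. Such a complex is therefore K-projective and K-flat, and it is contractible if it is acyclic.
\end{ipg}

The next result is due to Neeman \cite[Theorem 8.6 and Remark 2.15]{Nee08}; see also Benson and Goodearl \cite{BG00}. Its hypothesis says that $C$ is acyclic with flat cycles.

\begin{lem}\label{lem:neeman}
A complex $C$ of projective $A$-modules is contractible if $W\otimes_AC$ is acyclic for every right $A$-module $W$.
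\end{lem}

\begin{ipg}\label{acyclic}
\textbf{Acyclic diagrams.} The stalks at $q$ are $\Sl q=\Q(q,-)/\rr(q,-)$ and $S\{q\}=\Q(-,q)/\rr(-,q)$. For $X\in\lMod{\Q,A}$, set
$$K_q(X)=\Hom_\Q(\Sl q,X)\quad\text{and}\quad C_q(X)=S\{q\}\otimes_\Q X=(X/\rr X)(q).$$
One calls $X$ \emph{acyclic} if it has finite projective dimension in $\lMod\Q=\lMod{\Q,\kk}$. By \cite[Theorem 7.1]{HJ22}, this holds if and only if $\Ext^1_\Q(\Sl q,X)=0$ for all $q$, and if and only if $\Tor_1^\Q(S\{q\},X)=0$ for all $q$.

Let $\FF(A)$ be the category of diagrams whose values are projective $A$-modules, and $\AcQ$ its subcategory of acyclic objects. An object $P\in\AcQ$ is \emph{totally acyclic} if the $\Q^{\op}$-shaped diagram $\Hom_A(P,L)$ is acyclic for all projective $A$-modules $L$. These objects form $\TacQ$.
\end{ipg}

\begin{ipg}\label{frobenius}
\textbf{The homotopy category.} Evaluation at $q$ has the left adjoint $F_q=\Q(q,-)\otimes-$ and the right adjoint $G_q=\Hom_\kk(\Q(-,q),-)$. Short exact sequences in $\FF(A)$ are objectwise split. Hence, for a projective $A$-module $L$, the diagram $F_qL$ is projective and $G_qL$ is injective in the exact category $\FF(A)$. Setup \ref{setup} gives $F_q\cong G_{\mathbb Sq}$ and $\bigoplus_qF_qL_q=\prod_qF_qL_q$. The canonical morphisms
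\begin{equation}\label{eq:canonical}
\textstyle\bigoplus_qF_qX(q)\to X\quad\text{and}\quad X\to\prod_qG_qX(q)
\end{equation}
are objectwise split epic and split monic, respectively. Thus $\FF(A)$ is a Frobenius category whose projective-injective objects are the projective objects of $\lMod{\Q,A}$; compare \cite{SV26} and \cite[Proposition 3.2]{Lia26}. We put $K^\Q(\Prj A)=\stab(\FF(A))$ and write $\sHom$ for its morphisms. By \cite[Propositions 3.2 and 3.6]{Lia26}, it has the full triangulated subcategories
$$K^\Q_{\ac}(\Prj A)=\stab(\AcQ)\quad\text{and}\quad K^\Q_{\tac}(\Prj A)=\stab(\TacQ).$$

A complex $T$ of projective objects of $\lMod{\Q,A}$ is acyclic in the exact category $\FF(A)$ precisely when it is \emph{objectwise contractible}, that is, when every $A$-complex $T(q)$ is contractible. As in any Frobenius category, $\Cok_0$ is a triangle equivalence from the homotopy category of such complexes to the stable category; see \cite[Section 4.3]{Kel94}. Moreover, for such $T$ and for $X\in\FF(A)$,
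\begin{equation}\label{eq:tate}
\begin{aligned}
H_{-n}\Hom_{\Q,A}(T,X)&\cong\sHom(\Cok_nT,X),\\
H_n\Hom_{\Q,A}(X,T)&\cong\sHom(X,\Cok_{n+1}T).
\end{aligned}
\end{equation}
For two such complexes, the projection $T'\to\Cok_0T'$ therefore induces a quasi-isomorphism
\begin{equation}\label{eq:projection}
\Hom_{\Q,A}(T,T')\to\Hom_{\Q,A}(T,\Cok_0T').
\end{equation}
\end{ipg}

\begin{ipg}\label{lattices}
\textbf{Lattices.} Let $\TT_\Q$ be the dg category of acyclic complexes of finitely generated projective objects of $\lMod\Q$. These complexes are objectwise contractible, and their cokernels are lattices. Conversely, iterating \eqref{eq:canonical} shows that each lattice is $\Cok_0T$ for some $T\in\TT_\Q$. So $\Cok_0$ identifies the homotopy category $H_0\TT_\Q$ with the stable category of lattices. We fix $\Pl q\in\TT_\Q$ with $\Cok_0\Pl q=\Sl q$.

Both $T^*=\Hom_\kk(T,\kk)$ and $T^\vee=(q\mapsto\Hom_\Q(T,\Q(q,-)))$ define dualities between $\TT_\Q$ and $\TT_{\Q^{\op}}$. Indeed, $T^*$ has projective terms by Serre duality, and $T^\vee$ is acyclic by \eqref{eq:tate}. For $X\in\lMod{\Q,A}$, consider the $A$-complex
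$$\nabla_TX=\Hom_\Q(T,X)\cong T^\vee\otimes_\Q X.$$
Each of its terms is a summand of a finite coproduct of values of $X$. The functor $\nabla_T$ is exact, and it commutes with colimits and with $W\otimes_A-$ for every right $A$-module $W$.

A family $\{T_x\}$ in $\TT_\Q$ is \emph{generating} if no proper thick subcategory of $H_0\TT_\Q$ contains it. In that case, a thick subcategory of the homotopy category of $A$-complexes which contains all $\nabla_{T_x}X$ contains $\nabla_TX$ for every $T\in\TT_\Q$.
\end{ipg}

The following filtration is the one used in \cite[Section 7]{HJ22} and \cite[Section 2]{Lia26}.

\begin{lem}\label{lem:filtration}
Each lattice $Y$ has a filtration $0=Y^0\subseteq\cdots\subseteq Y^\nu=Y$ by lattices whose factors are finite coproducts $\bigoplus_q\Sl q\otimes W_q$, with $W_q$ finitely generated projective over $\kk$. In particular, the family $\{\Pl q\}_{q\in\Q}$ is generating.
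\end{lem}

\begin{proof}
Let $Y^i(p)$ consist of the elements of $Y(p)$ annihilated by $\rr^i(p,-)$. The $\kk$-module $\bigoplus_{q}\rr^i(p,q)$ is finitely generated, so $Y(p)/Y^i(p)$ embeds in a finite coproduct of values of $Y$. As $\kk$ is noetherian and hereditary, $Y^i$ and $Y^{i+1}/Y^i$ are lattices. The latter is annihilated by $\rr$, so it has the stated form.
\end{proof}

The two parts of the next lemma are variants of \cite[Lemma 3.12]{HJ26} and \cite[Theorem 7.29]{HJ22}.

\begin{lem}\label{lem:detect}
Let $\{T_x\}$ be a generating family.
\begin{prt}
\item A diagram $X\in\lMod{\Q,A}$ is acyclic if and only if all $\nabla_{T_x}X$ are acyclic. In this case, $\Hom_\Q(-,X)$ and $-\otimes_\Q X$ preserve short exact sequences of lattices over $\Q$ and $\Q^{\op}$, respectively.
\item A diagram $X\in\FF(A)$ is projective if and only if all $\nabla_{T_x}X$ are contractible.
\end{prt}
\end{lem}

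\begin{proof}
By \ref{lattices} we may test with all $T\in\TT_\Q$.

(a) By \ref{acyclic} and Lemma \ref{lem:filtration}, $X$ is acyclic if and only if $\Ext_\Q^1(-,X)$ vanishes on lattices, and then $\Tor^\Q_1(-,X)$ vanishes on lattices over $\Q^{\op}$. Now use $H_{-n-1}(\nabla_TX)\cong\Ext^1_\Q(\Cok_nT,X)$.

(b) If $X$ is projective, then it is a summand of $\prod_qG_qX(q)$. So $\nabla_TX$ is a summand of the contractible complex $\prod_q\Hom_\kk(T(q),X(q))$.

Conversely, let all $\nabla_TX$ be contractible. Then $X$ is acyclic. Choosing $T$ with $\Cok_0T^\vee=S\{q\}$, we see that $C_q(X)\cong\Cok_0\nabla_TX$ is projective over $A$. Sections of the maps $X(q)\to C_q(X)$ give a morphism $f\colon\bigoplus_qF_qC_q(X)\to X$ such that every $C_p(f)$ is invertible. A diagram $Z$ with $C_p(Z)=0$ for all $p$ satisfies $Z=\rr Z=\rr^\nu Z=0$. This applies to the cokernel of $f$. Since $\Tor_1^\Q(S\{p\},X)=0$, it then applies to the kernel as well. Thus $f$ is invertible.
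\end{proof}

\section{Orthogonality criteria for total acyclicity}
\noindent
In this section we express total acyclicity in terms of morphisms in $K^\Q(\Prj A)$, so that it can be transported along an equivalence. This is condition (iii) below. Conditions (iv) and (v) strengthen \cite[Theorem 2.4]{Lia26}, and are obtained by refining the filtration argument given there.

\begin{thm}\label{thm:criteria}
Let $\{T_x\}$ be a generating family. For $P\in\AcQ$, the following conditions are equivalent.
\begin{eqc}
\item $P$ is totally acyclic.
\item Every $\nabla_{T_x}P$ is a totally acyclic complex of projective $A$-modules.
\item $\sHom(P,\bigoplus_iA\otimes\Cok_{n_i}T_{x_i})=0$ for every family of pairs $(x_i,n_i)$.
\item There is an $m\geq1$ with $\Ext^m_A(K_q(P),L)=0$ for all $q\in\Q$ and all projective $A$-modules $L$.
\item There is an $m\geq1$ with $\Ext^m_A(C_q(P),L)=0$ for all $q\in\Q$ and all projective $A$-modules $L$.
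\end{eqc}
\end{thm}

\begin{proof}
For $T\in\TT_\Q$, the complex $\nabla_TP$ is acyclic and has projective terms. For a projective $A$-module $L$, adjunction gives
\begin{equation}\label{eq:three}
\Hom_A(\nabla_TP,L)\cong\Hom_{\Q^{\op}}(T^\vee,\Hom_A(P,L))\cong\Hom_{\Q,A}(P,L\otimes T^{\vee*}).
\end{equation}
Up to isomorphism, $T^\vee$ runs through $\TT_{\Q^{\op}}$ and $T^{\vee*}$ runs through $\TT_\Q$. By Lemma \ref{lem:detect}(a) for $\Q^{\op}$, condition (i) says that the complexes \eqref{eq:three} are acyclic for all $T$ and $L$. Hence (i) holds if and only if all $\nabla_TP$ are totally acyclic, which is equivalent to (ii) by \ref{lattices}.

(iii)$\implies$(i): By \eqref{eq:tate}, the complex $\Hom_{\Q,A}(P,L\otimes T')$ is acyclic when $L$ is free and $T'=T_x$. It is then acyclic for all projective $L$ and all $T'\in\TT_\Q$.

(i)$\implies$(iii): By Lemma \ref{lem:filtration}, the coproduct in (iii) has a filtration of length $\nu$ in $\FF(A)$ with factors of the form
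$$\textstyle X=\bigoplus_qL_q\otimes\Sl q=\prod_qL_q\otimes\Sl q,$$
where the $L_q$ are projective. It suffices to show that $\sHom(P,X)=0$. By \eqref{eq:three} and \eqref{eq:tate}, each morphism $P\to L_q\otimes\Sl q$ factors through a projective object, and hence through the epimorphism $F_qL_q\to L_q\otimes\Sl q$. So each morphism $P\to X$ factors through $\prod_qF_qL_q=\bigoplus_qF_qL_q$, which is projective.

(i)$\implies$(iv), (v): The modules $K_q(P)$ and $C_q(P)$ occur as a cycle module and a cokernel of totally acyclic complexes $\nabla_TP$, so they are Gorenstein projective.

(iv)$\implies$(ii): Lemmas \ref{lem:filtration} and \ref{lem:detect}(a) give $\Ext_A^m(\Hom_\Q(Y,P),L)=0$ for every lattice $Y$. All cycle modules of $\nabla_TP$ have the form $\Hom_\Q(Y,P)$. Each homology module of $\Hom_A(\nabla_TP,L)$ is $\Ext^m_A(Z,L)$ for one of these cycle modules $Z$, and so it vanishes.

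(v)$\implies$(ii): Argue in the same way with the cokernels of $\nabla_TP$, which have the form $Y\otimes_\Q P$ for lattices $Y$ over $\Q^{\op}$.
\end{proof}

\section{Dg models for stable and defect categories}
\noindent
The aim of this section is Theorem \ref{thmA}. We first single out a class of dg categories whose graded-projective modules are built from induced ones.

\begin{ipg}\label{dgmod}
\textbf{Dg modules.} Let $R$ be a small dg category. A dg $R$-module is \emph{free} if it is a coproduct of shifts of representable dg modules. It is \emph{semi-free} if it has an exhaustive filtration $0=B^0\subseteq B^1\subseteq\cdots$ with free factors. Semi-free dg modules are K-projective; see \cite[Section 3.1]{Kel94}. A dg module is \emph{graded-projective} if its underlying graded module is projective, and $K(\Prj R)$ denotes the homotopy category of these dg modules.

An object $M\in K(\Prj R)$ is \emph{acyclic} if its values are acyclic. It is \emph{totally acyclic} if, moreover, $\Hom_R(M,F)$ is acyclic for every free dg module $F$. This defines thick subcategories $K_{\tac}(\Prj R)\subseteq K_{\ac}(\Prj R)$, and we set
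$$\Ddef(R)=K_{\ac}(\Prj R)\big/K_{\tac}(\Prj R).$$
If $R$ is an ordinary algebra, then a free dg module is $\bigoplus_n\Sigma^nF_n=\prod_n\Sigma^nF_n$ for free modules $F_n$, so these are the usual notions.

We take $R=A\otimes\E^{\op}$ for a small dg category $\E$. A dg $R$-module is then a right dg $\E$-module with values in $A$-complexes. We call it \emph{$A$-contractible} if all its values are contractible $A$-complexes. A morphism is an \emph{$A$-equivalence} if its cone is $A$-contractible.
\end{ipg}

\begin{dfn}\label{dfn:admissible}
A small dg category $\E$ is \emph{admissible} if all $\E(x,y)$ are complexes of projective $\kk$-modules, and there is an exact sequence of dg $\E$-bimodules
\begin{equation}\label{eq:diagonal}
0\to B_d\to\cdots\to B_0\to\E\to0
\end{equation}
in which each $B_i$ is a direct summand of a semi-free dg bimodule.
\end{dfn}

For example, a $\kk$-projective algebra $\Gamma$ of finite projective dimension over $\Gamma\otimes\Gamma^{\op}$ is admissible. The $B_i$ need not be finitely generated, which makes the next lemma possible. By a quasi-isomorphism of dg categories we mean a dg functor which is the identity on objects and a quasi-isomorphism on Hom complexes.

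\begin{lem}\label{lem:semifree}
For every small dg category $\mathsf D$ there is a quasi-isomorphism $\E\to\mathsf D$ with $\E$ admissible.
\end{lem}

\begin{proof}
By \cite[Lemma B.5]{Dri04}, there is a quasi-isomorphism $\E\to\mathsf D$ of the following kind. As a graded category, $\E$ is the $\kk$-linear path category of a graded quiver. The set of arrows is the union of a chain $\varnothing=V_0\subseteq V_1\subseteq\cdots$, and the differential of an arrow in $V_i$ is a linear combination of paths in $V_{i-1}$.

The Hom complexes of $\E$ are degreewise free. Let $B_0=\bigoplus_y\E(y,-)\otimes\E(-,y)$, and let $B_1$ be the kernel of the composition map $B_0\to\E$. As for any path category, $B_1$ is free as a graded bimodule on the elements $\delta(v)$, where $v$ runs through the arrows and $\delta(f)=f\otimes1-1\otimes f$. The map $\delta$ is a derivation which commutes with the differentials. Hence, for $v\in V_i$, the differential of $\delta(v)$ lies in the sub-bimodule generated by $\delta(V_{i-1})$. So $B_1$ is semi-free.
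\end{proof}

\begin{ipg}\label{splitting}
Let $\E$ be admissible and $R=A\otimes\E^{\op}$. A right dg $\E$-module with values in $\kk$-complexes is called \emph{relatively projective} if its underlying graded module is a summand of a coproduct of modules $V\otimes\E(-,y)$, where the $V$ are arbitrary graded $\kk$-modules. If $M$ is graded-projective over $R$, then all $M(x)$ are complexes of projective $A$-modules, and $W\otimes_AM$ is relatively projective for each right $A$-module $W$.

Fixing either variable in \eqref{eq:diagonal} gives a bounded exact sequence of projective graded modules in the other variable, and such a sequence splits. Therefore
\begin{equation}\label{eq:resolution}
0\to M\otimes_\E B_d\to\cdots\to M\otimes_\E B_0\to M\to0
\end{equation}
has the following properties.
\begin{prt}
\item For every dg $R$-module $M$, its value at each object is a split exact sequence of graded $A$-modules.
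\item If $M$ is graded-projective over $R$, then it is a split exact sequence of graded $R$-modules. If $M$ is a relatively projective dg $\E$-module, then it is a split exact sequence of graded $\E$-modules.
\end{prt}
For (b), note that the graded module $V\otimes\E(-,y)$ yields the sequence $V\otimes B_\bullet(-,y)\to V\otimes\E(-,y)$, and pass to coproducts and summands.
\end{ipg}

\begin{lem}\label{lem:resolution}
Let $\E$ be admissible, let $R=A\otimes\E^{\op}$, and let $Z$ be a dg $R$-module.
\begin{prt}
\item If $Z$ is $A$-contractible, then $\Hom_R(M,Z)$ is acyclic for every graded-projective $M$.
\item If all $Z(x)$ are complexes of projective $A$-modules, then there is an $A$-equivalence $M\to Z$ with $M$ graded-projective.
\end{prt}
\end{lem}

\begin{proof}
(a) The dg bimodule $H(x,y)=\Hom_A(M(y),Z(x))$ is acyclic. Since $B_i$ is K-projective, the complex
$$\Hom_R(M\otimes_\E B_i,Z)\cong\Hom_{\E\otimes\E^{\op}}(B_i,H)$$
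is acyclic. By \ref{splitting}(b), applying $\Hom_R(-,Z)$ to \eqref{eq:resolution} gives a bounded exact sequence of complexes. All its terms other than $\Hom_R(M,Z)$ are acyclic, so this one is too.

(b) Let $M$ be the totalization of $Z\otimes_\E B_d\to\cdots\to Z\otimes_\E B_0$. As a graded module it is a summand of a coproduct of shifts of modules $Z(y)\otimes\E(-,y')$, so it is graded-projective. The cone $D$ of $M(x)\to Z(x)$ is the totalization of a bounded sequence of $A$-complexes which is degreewise split exact by \ref{splitting}(a). Thus $\Hom_A(C,D)$ is acyclic for every $A$-complex $C$. Taking $C=D$ shows that $D$ is contractible.
\end{proof}

\begin{lem}\label{lem:devissage}
Let $\E$ be admissible, and let $\mathcal N$ be a class of right dg $\E$-modules with the following properties.
\begin{enumerate}
\item It is closed under isomorphisms, summands, coproducts and filtered colimits.
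\item If two terms of a graded split short exact sequence lie in $\mathcal N$, so does the third.
\item It contains $V\otimes\E(-,y)$ for every $\kk$-complex $V$ and every object $y$.
\end{enumerate}
Then $\mathcal N$ contains every relatively projective dg module $M$.
\end{lem}

\begin{proof}
If $B$ is a free dg bimodule, then $M\otimes_\E B$ is a coproduct of dg modules $\Sigma^nM(y)\otimes\E(-,y')$, so it lies in $\mathcal N$. The filtration of a semi-free dg bimodule is graded split. Hence (1) and (2) give $M\otimes_\E B\in\mathcal N$ for semi-free $B$, and thus $M\otimes_\E B_i\in\mathcal N$ for all $i$. By \ref{splitting}(b), the sequence \eqref{eq:resolution} breaks into finitely many graded split short exact sequences. Applying (2) to them from left to right yields $M\in\mathcal N$.
\end{proof}

\begin{dfn}\label{dfn:model}
A \emph{dg model} for $\Q$ is an admissible dg category $\E$ with a dg functor $T\colon\E\to\TT_\Q$, $x\mapsto T_x$, such that the family $\{T_x\}$ is generating and all maps $\E(x,y)\to\Hom_\Q(T_x,T_y)$ are quasi-isomorphisms.
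\end{dfn}

\begin{ipg}\label{functors}
Dg models always exist: by Lemma \ref{lem:filtration}, one may apply Lemma \ref{lem:semifree} to the full dg subcategory of $\TT_\Q$ on the $\Pl q$. We call the result a \emph{stalk model}; its objects are those of $\Q$. If $\Q$ has finitely many objects, then using $\bigoplus_q\Pl q$ instead gives a dg model with one object.

Fix a dg model and put $R=A\otimes\E^{\op}$. For a dg $R$-module $M$, the tensor product $M\otimes_\E T$ is a complex in $\lMod{\Q,A}$. For such $M$ and for $X\in\lMod{\Q,A}$, define a diagram $\Delta M$ and a dg $R$-module $\nabla X$ by
$$\Delta M=\Cok_0(M\otimes_\E T)\quad\text{and}\quad(\nabla X)(x)=\nabla_{T_x}X.$$
There is a natural isomorphism of complexes
\begin{equation}\label{eq:adjunction}
\Hom_{\Q,A}(M\otimes_\E T,X)\cong\Hom_R(M,\nabla X).
\end{equation}
Taking $0$-cycles shows that $\Delta$ is left adjoint to $\nabla$. Let $\eta_M\colon M\to\nabla\Delta M$ be the unit. We use the same notation when $A=\kk$.
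\end{ipg}

The next result is the main step in the proof of Theorem \ref{thmA}.

\begin{prp}\label{prp:unit}
Let $\E$ be a dg model for $\Q$, and put $R=A\otimes\E^{\op}$.
\begin{prt}
\item If $M$ is a relatively projective dg $\E$-module, then $M\otimes_\E T$ is acyclic and $\eta_M$ is a quasi-isomorphism.
\item If $M$ is a graded-projective dg $R$-module, then $M\otimes_\E T$ is an objectwise contractible complex of projective objects of $\lMod{\Q,A}$, and $\eta_M$ is an $A$-equivalence.
\end{prt}
\end{prp}

\begin{proof}
(a) Let $\mathcal N$ be the class of right dg $\E$-modules for which both conclusions hold. We verify the hypotheses of Lemma \ref{lem:devissage}. Property (1) holds because $-\otimes_\E T$, $\Cok_0$ and $\nabla$ commute with colimits, and homology commutes with coproducts and filtered colimits.

For (2), the functor $-\otimes_\E T$ turns a graded split short exact sequence into a short exact sequence of complexes. If two of these complexes are acyclic, then all three are, and so the sequence stays exact under $\Cok_0$. Since $\nabla$ is exact, $\eta$ is then a morphism of short exact sequences. The five lemma for the homology sequences gives (2).

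For (3), let $M=V\otimes\E(-,y)$. The complex $M\otimes_\E T=V\otimes T_y$ is acyclic, since each $T_y(q)$ is contractible. It remains to show that
\begin{equation}\label{eq:base}
\eta_M(x)\colon V\otimes\E(x,y)\to\Hom_\Q(T_x,\Cok_0(V\otimes T_y))
\end{equation}
is a quasi-isomorphism. Both sides commute with coproducts in $V$. Both are also exact in $V$, because $\E(x,y)$ and $T_y(q)$ are degreewise flat and $\Cok_0$ is exact on acyclic complexes.

The subcomplex of cycles of $V$ and the corresponding quotient have zero differentials. So we may assume that $V=\Sigma^nW$ for a $\kk$-module $W$. A projective resolution $0\to W_1\to W_0\to W\to0$ reduces us to projective $W$, and then to $W=\kk$. In that case \eqref{eq:base} is the composite
$$\Sigma^n\E(x,y)\to\Hom_\Q(T_x,\Sigma^nT_y)\to\Hom_\Q(T_x,\Cok_0\Sigma^nT_y).$$
The two maps are quasi-isomorphisms by Definition \ref{dfn:model} and \eqref{eq:projection}.

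(b) As a graded object, $M\otimes_\E T$ is a summand of a coproduct of shifts of the $A\otimes T_y$. So its terms are projective. For each right $A$-module $W$, the dg module $W\otimes_AM$ is relatively projective, and by (a) the complex
$$W\otimes_A(M\otimes_\E T)(q)\cong((W\otimes_AM)\otimes_\E T)(q)$$
is acyclic. Lemma \ref{lem:neeman} shows that $(M\otimes_\E T)(q)$ is contractible.

In particular $\Delta M\in\FF(A)$, so the cone of $\eta_M(x)$ is a complex of projective $A$-modules. The functor $W\otimes_A-$ commutes with $\Delta$ and $\nabla$, and this identifies $W\otimes_A\eta_M$ with $\eta_{W\otimes_AM}$. The latter is a quasi-isomorphism by (a). A second application of Lemma \ref{lem:neeman} shows that the cone of $\eta_M(x)$ is contractible.
\end{proof}

Together with the existence statements in \ref{functors}, the following result gives Theorem \ref{thmA}.

\begin{thm}\label{thm:main}
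Let $\E$ be a dg model for $\Q$, and put $R=A\otimes\E^{\op}$. Then $\Delta$ induces triangle equivalences
\begin{align*}
K(\Prj R)&\simeq K^\Q(\Prj A), & K_{\ac}(\Prj R)&\simeq K^\Q_{\ac}(\Prj A),\\
K_{\tac}(\Prj R)&\simeq K^\Q_{\tac}(\Prj A), & \Ddef(R)&\simeq\Ddef^\Q(A).
\end{align*}
Moreover, $M\in K(\Prj R)$ is totally acyclic if and only if every $M(x)$ is a totally acyclic complex of projective $A$-modules.
\end{thm}

\begin{proof}
By Proposition \ref{prp:unit}(b), the dg functor $-\otimes_\E T$ induces a triangle functor from $K(\Prj R)$ to the homotopy category of objectwise contractible complexes of projectives. Composing with $\Cok_0$ gives a triangle functor $\Delta\colon K(\Prj R)\to K^\Q(\Prj A)$; see \ref{frobenius}.

Let $M$ and $M'$ be graded-projective. Using \eqref{eq:tate} and \eqref{eq:adjunction}, form the composite
$$H_0\Hom_R(M,M')\xrightarrow{\ \Delta\ }\sHom(\Delta M,\Delta M')\cong H_0\Hom_R(M,\nabla\Delta M').$$
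It is composition with the $A$-equivalence $\eta_{M'}$, so it is bijective by Lemma \ref{lem:resolution}(a). Hence $\Delta$ is fully faithful.

Let $X\in\FF(A)$. Lemma \ref{lem:resolution}(b) provides an $A$-equivalence $g\colon M\to\nabla X$ with $M$ graded-projective. Its adjoint $f\colon\Delta M\to X$ satisfies $\nabla f\circ\eta_M=g$, so $\nabla f$ is an $A$-equivalence. Choose an inflation $\iota\colon\Delta M\to I$ with $I$ projective-injective, and form the conflation
$$0\to\Delta M\xrightarrow{(f,\iota)}X\oplus I\to X'\to0$$
in $\FF(A)$. The functor $\nabla_{T_x}$ sends it to an exact sequence of complexes of projective $A$-modules, which is degreewise split. Its first map is a homotopy equivalence, as $\nabla_{T_x}I$ is contractible. So $\nabla_{T_x}X'$ is contractible for all $x$, and $X'$ is projective by Lemma \ref{lem:detect}(b). The conflation therefore splits, and $f$ is invertible in $K^\Q(\Prj A)$. This proves the first equivalence.

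For $M\in K(\Prj R)$ we have homotopy equivalences
\begin{equation}\label{eq:values}
M(x)\simeq\nabla_{T_x}\Delta M.
\end{equation}
By Lemma \ref{lem:detect}(a), it follows that $M$ is acyclic if and only if $\Delta M$ is. Suppose that this is the case. Free dg modules are closed under shifts and $\Delta$ is fully faithful, so $M$ is totally acyclic if and only if $\sHom(\Delta M,\Delta F)=0$ for all free $F$. Now
$$\textstyle\Delta\big(\bigoplus_i\Sigma^{-n_i}A\otimes\E(-,x_i)\big)\cong\bigoplus_iA\otimes\Cok_{n_i}T_{x_i}.$$
By Theorem \ref{thm:criteria}(iii), $M$ is thus totally acyclic if and only if $\Delta M$ is. This gives the second and third equivalences, and the fourth follows on passing to Verdier quotients. The last assertion follows from \eqref{eq:values} and Theorem \ref{thm:criteria}(ii).
\end{proof}

\section{Vanishing of the defect category}
\noindent
Here we compare $\Ddef^\Q(A)$ with $\Ddef(A)$ and prove Theorem \ref{thmB}. {\bf In this section}, $\E$ is a stalk model. We write $\nabla_q=\nabla_{\Pl q}$ and, for an $A$-complex $C$,
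$${}_q\Delta C=\Delta(C\otimes\E(-,q))=\Cok_0(C\otimes\Pl q).$$
Then ${}_q\Delta$ is left adjoint to $\nabla_q$, so these are the functors of \cite{HJ26}; the functor $\nabla_q$ goes back to \cite{Jas25}. By \cite[Proposition 3.9]{Lia26} and its proof, both preserve acyclic and totally acyclic objects with projective components, and they induce an adjoint pair
$${}_q\overline\Delta:\Ddef(A)\rightleftarrows\Ddef^\Q(A):\overline\nabla_q.$$

\begin{ipg}\label{idempotents}
As $\kk$ is a finite product of domains, the annihilator of a projective $\kk$-module is generated by an idempotent. Define idempotents $e_q$ and $e$ by
$$\textstyle\operatorname{Ann}_\kk\big(\bigoplus_p\rr(q,p)\big)=(1-e_q)\kk
\quad\text{and}\quad
\operatorname{Ann}_\kk\big(\bigoplus_{p,q}\rr(q,p)\big)=(1-e)\kk.$$
A primitive idempotent of $\kk$ lies in $e\kk$ if and only if it lies in some $e_q\kk$. The idempotent $e$ is the same for $\Q$ and $\Q^{\op}$. If $\mathbb Sq\neq q$, then $\rr(q,\mathbb Sq)\cong\Hom_\kk(\Q(q,q),\kk)$ has $\kk$ as a summand, so $e_q=e=1$.
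\end{ipg}

\begin{lem}\label{lem:end}
The map $\kk\to\sEnd(\Sl q)\cong H_0\E(q,q)$ is surjective with kernel $(1-e_q)\kk$. Consequently, $(1-e_q)\Pl q$ is contractible, and there is a chain map $\pi_q\colon\E(q,q)\to\kk$ with $\pi_q(\id)=e_q$.
\end{lem}

\begin{proof}
All endomorphisms of $\Sl q$ are scalars, which gives surjectivity. The module $(1-e_q)\Sl q=(1-e_q)\Q(q,-)$ is projective, so $1-e_q$ lies in the kernel.

Let $\lambda$ be in the kernel. Then $\lambda\cdot\id$ lifts along $\Q(q,-)\to\Sl q$. This means that there is an $n\in\rr(q,q)$ with $f\circ(\lambda\,\id_q-n)=0$ for all $p$ and all $f\in\rr(q,p)$. Thus $\lambda f=fn$, and iteration gives $\lambda^\nu f=fn^\nu=0$. Hence $e_q\lambda^\nu=0$. Since $\kk$ is reduced, $e_q\lambda=0$.

It follows that $1-e_q$ acts null-homotopically on $\Pl q$. Finally, the $0$-cycles of $\E(q,q)$ form a summand of $\E(q,q)_0$, because $\kk$ is hereditary. Let $\pi_q$ be a projection onto this summand, followed by the map to $H_0\E(q,q)\cong e_q\kk\subseteq\kk$.
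\end{proof}

\begin{prp}\label{prp:kunneth}
For $p,q\in\Q$ and a complex $C$ of projective $A$-modules, there is a natural homotopy equivalence $C\otimes\E(p,q)\to\nabla_p({}_q\Delta C)$. In particular, $e_qC$ is a summand of $\nabla_q({}_q\Delta C)$ in $K(\Prj A)$. For $C',C\in\Ddef(A)$ one has
$$\Hom_{\Ddef^\Q(A)}({}_p\overline\Delta C',{}_q\overline\Delta C)\cong\Hom_{\Ddef(A)}(C',C\otimes\E(p,q)),$$
and ${}_q\overline\Delta$ is faithful if $e_q=1$.
\end{prp}

\begin{proof}
The homotopy equivalence is Proposition \ref{prp:unit}(b) for $M=C\otimes\E(-,q)$, and the displayed formula follows by adjunction. For $p=q$, the homotopy equivalence identifies the unit $u_C\colon C\to\nabla_q({}_q\Delta C)$ with the map $c\mapsto c\otimes\id$. Thus $C\otimes\pi_q$ yields a morphism $\rho_C$ in $K(\Prj A)$ with $\rho_Cu_C=e_q\cdot\id_C$, and so $e_qC$ is a summand as claimed. If $f\colon C'\to C$ is a morphism in $\Ddef(A)$ with ${}_q\overline\Delta f=0$, then $u_Cf=0$ by naturality. Hence $e_qf=0$.
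\end{proof}

\begin{thm}\label{thm:vanishing}
The following conditions are equivalent.
\begin{eqc}
\item $K_{\ac}(\Prj{eA})=K_{\tac}(\Prj{eA})$.
\item $\AcQ=\TacQ$.
\item $\Ddef^\Q(A)=0$.
\end{eqc}
They are equivalent to $\Ddef(A)=0$ for every $\kk$-algebra $A$ if and only if $e=1$.
\end{thm}

\begin{proof}
The equivalence of (ii) and (iii) is part of \cite[Theorem 3.7]{Lia26}. Since $A=eA\times(1-e)A$, a complex of projective $eA$-modules is totally acyclic over $eA$ exactly when it is so over $A$.

(i)$\implies$(ii): Let $P\in\AcQ$ and $q\in\Q$. The complex $(1-e)\nabla_qP$ is contractible by Lemma \ref{lem:end}. The complex $e\nabla_qP$ is an acyclic complex of projective $eA$-modules, so it is totally acyclic. Thus $\nabla_qP$ is totally acyclic, and Theorem \ref{thm:criteria} gives $P\in\TacQ$.

(ii)$\implies$(i): Let $C$ be an acyclic complex of projective $eA$-modules. For each $q$, the diagram ${}_q\Delta C$ is acyclic, hence totally acyclic. By Theorem \ref{thm:criteria}, the complex $\nabla_q({}_q\Delta C)$ is totally acyclic, and by Proposition \ref{prp:kunneth} so is $e_qC$. By \ref{idempotents}, $C$ is a finite coproduct of summands of the complexes $e_qC$. So $C$ is totally acyclic.

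For the last assertion, only the case $e\neq1$ needs an argument, and we use the algebra from \cite[Example 3.16]{Lia26}. Choose a maximal ideal $\mathfrak m$ of $\kk$ containing $e$, and let $A=(\kk/\mathfrak m)[x,y]/(x,y)^2$. Then $eA=0$, so (i) holds. But $A$ is artinian and not Gorenstein, so $\Ddef(A)\ne0$ by \cite[Corollary 5.5]{IK06}.
\end{proof}

When $\mathbb Sq\neq q$ for some $q$, the next result is \cite[Theorem B]{HJ26}. A commutative noetherian ring is called Gorenstein if all its localizations at primes are; this includes the zero ring.

\begin{cor}\label{cor:gorenstein}
If $A$ is commutative noetherian, the following conditions are equivalent.
\begin{eqc}
\item $eA$ is Gorenstein.
\item $\AcQ=\TacQ$.
\item $\Hom_A(J,I)$ is acyclic for every acyclic diagram $I$ of injective $A$-modules and every injective $A$-module $J$.
\item $J\otimes_AF$ is acyclic for every acyclic diagram $F$ of flat $A$-modules and every injective $A$-module $J$.
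\end{eqc}
\end{cor}

\begin{proof}
By \cite[Theorem 19.5.25]{CFH24}, condition (i) is equivalent to each of the analogues of (ii), (iii) and (iv) for complexes of $eA$-modules. So Theorem \ref{thm:vanishing} gives (i)$\iff$(ii).

(i)$\implies$(iii), (iv): By Lemma \ref{lem:end}, $\nabla_qI$ is homotopy equivalent to $e\nabla_qI$, an acyclic complex of injective $eA$-modules. Hence $\nabla_q\Hom_A(J,I)\simeq\Hom_{eA}(eJ,e\nabla_qI)$ is acyclic for all $q$. Likewise $\nabla_q(J\otimes_AF)\simeq eJ\otimes_{eA}e\nabla_qF$ is acyclic. Now apply Lemma \ref{lem:detect}(a).

(iv)$\implies$(i): For any $\kk$-complex $V$, Proposition \ref{prp:unit}(a) gives quasi-isomorphisms $V\otimes\E(p,q)\to\nabla_p({}_q\Delta V)$. So if $V$ is acyclic, then ${}_q\Delta V$ is acyclic. Conversely, if ${}_q\Delta V$ is acyclic, then so is $e_qV$, which is a summand of $V\otimes\E(q,q)$ by Lemma \ref{lem:end}.

Let $C$ be an acyclic complex of flat $eA$-modules and $J$ an injective $eA$-module. The diagram ${}_q\Delta C$ is acyclic. Its values are flat, being cokernels in the contractible complexes $C\otimes\Pl q(p)$ of flat $A$-modules. By (iv), ${}_q\Delta(J\otimes_AC)\cong J\otimes_A{}_q\Delta C$ is acyclic. Thus $e_q(J\otimes_AC)$ is acyclic for all $q$, and so $J\otimes_AC$ is acyclic.

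(iii)$\implies$(i): Write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. A $\Q^{\op}$-shaped diagram $Z$ is acyclic if and only if $Z^+$ is, since $\Ext^1_\Q(\Sl q,Z^+)\cong\Tor_1^\Q(Z,\Sl q)^+$. If $F$ is an acyclic $\Q^{\op}$-shaped diagram of flat modules, then $F^+$ is an acyclic diagram of injective modules. Hence $(J\otimes_AF)^+\cong\Hom_A(J,F^+)$ is acyclic. So (iv) holds for $\Q^{\op}$, and (i) follows.
\end{proof}

\begin{exa}
Let $\Q$ have one object, with endomorphism algebra $\kk[t]/(t^N)$ for some $N\geq2$; for $N=2$ the diagrams are the differential modules. Alternatively, let $\kk$ be an algebraically closed field, and let $\Q$ be the category of indecomposable projectives, one from each isomorphism class, over a non-semisimple finite-dimensional symmetric algebra. In both cases $\mathbb S$ fixes every object, but $e=1$. Thus $\Ddef^\Q(A)=0$ if and only if $\Ddef(A)=0$.
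\end{exa}

\section{Applications to tilting objects and N-complexes}
\noindent
In this last section we replace the dg model by an ordinary algebra. This requires that $K(\Prj{A\otimes\E^{\op}})$ be invariant under quasi-isomorphisms between admissible dg categories.

\begin{lem}\label{lem:invariance}
Let $\E\to\E'$ be a quasi-isomorphism of admissible dg categories. Put $R=A\otimes\E^{\op}$ and $R'=A\otimes(\E')^{\op}$. Then $\Phi=-\otimes_\E\E'$ is a triangle equivalence $K(\Prj R)\to K(\Prj{R'})$ which preserves and reflects acyclicity and total acyclicity.
\end{lem}

\begin{proof}
The dg functor $\Phi$ preserves graded-projective modules and is left adjoint to restriction. Let $\theta_M\colon M\to\Phi M$ be the unit. The maps $\E(x,y)\to\E'(x,y)$ are homotopy equivalences by \ref{complexes}, so $\theta_M$ is a quasi-isomorphism for $M=V\otimes\E(-,y)$ and any $\kk$-complex $V$. By Lemma \ref{lem:devissage}, it is a quasi-isomorphism for all relatively projective $M$. If $M$ is graded-projective over $R$, we apply this to the dg modules $W\otimes_AM$, and Lemma \ref{lem:neeman} shows that $\theta_M$ is an $A$-equivalence. Hence $\Phi$ preserves and reflects acyclicity, and it is fully faithful by Lemma \ref{lem:resolution}(a).

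Let $M'\in K(\Prj{R'})$. By Lemma \ref{lem:resolution}(b), there is an $A$-equivalence from some $M\in K(\Prj R)$ to the restriction of $M'$. Since $\theta_M$ is an $A$-equivalence, so is the adjoint morphism $\Phi M\to M'$. Its cone $Z$ is graded-projective and $A$-contractible. By Lemma \ref{lem:resolution}(a) for $\E'$, the complex $\Hom_{R'}(Z,Z)$ is acyclic, so $Z=0$ in $K(\Prj{R'})$. Thus $\Phi$ is an equivalence.

Finally, the free dg $R'$-modules are, up to isomorphism, the images under $\Phi$ of the free dg $R$-modules. So $\Phi$ preserves and reflects total acyclicity.
\end{proof}

A lattice $Y$ is a \emph{tilting object} if it generates the stable category of lattices as a thick subcategory and $\sHom(Y,\Sigma^nY)=0$ for $n\neq0$.

\begin{thm}\label{thm:tilting}
Let $Y$ be a tilting object. Assume that $\Gamma=\sEnd(Y)$ is projective over $\kk$ and has finite projective dimension over $\Gamma\otimes\Gamma^{\op}$. Put $B=A\otimes\Gamma^{\op}$. Then there are triangle equivalences
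\begin{align*}
K^\Q(\Prj A)&\simeq K(\Prj B), & K^\Q_{\ac}(\Prj A)&\simeq K_{\ac}(\Prj B),\\
K^\Q_{\tac}(\Prj A)&\simeq\stab(\GP B), & \Ddef^\Q(A)&\simeq\Ddef(B).
\end{align*}
\end{thm}

\begin{proof}
Choose $T\in\TT_\Q$ with $\Cok_0T=Y$. The homology of the dg algebra $\Hom_\Q(T,T)$ is $\Gamma$, concentrated in degree $0$. Let $\mathsf D$ be the dg subalgebra spanned by the $0$-cycles and the elements of positive degree. Both $\mathsf D\to\Hom_\Q(T,T)$ and $\mathsf D\to\Gamma$ are quasi-isomorphisms. Choose $\E\to\mathsf D$ as in Lemma \ref{lem:semifree}. Then $\E$ is a dg model for $\Q$, and $\E\to\Gamma$ is a quasi-isomorphism of admissible dg algebras. The claims follow from Theorem \ref{thm:main}, Lemma \ref{lem:invariance}, and the standard equivalence $K_{\tac}(\Prj B)\simeq\stab(\GP B)$.
\end{proof}

\begin{exa}
Let $\kk$ be an algebraically closed field. The assumption on $\Gamma$ then says that it has finite global dimension.
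\begin{prt}
\item Let $\Lambda$ be a basic finite-dimensional algebra of finite global dimension, and let $\Q$ be its repetitive category, so that $\Q$-modules are left modules over the repetitive algebra. By Happel's theorem \cite[Chapter II, Theorem 4.9]{Hap88}, the stable category of lattices is the bounded derived category of finitely generated $\Lambda$-modules. Theorem \ref{thm:tilting} applies with $B=A\otimes\Lambda$.
\item Let $\Lambda$ be a non-negatively graded finite-dimensional self-injective algebra with $\Lambda_0$ of finite global dimension, and let $\Q$ be a skeleton of its indecomposable graded projectives, as in \cite{GHJS24}. Yamaura \cite[Section 3]{Yam13} constructs a tilting object whose endomorphism algebra has finite global dimension, so Theorem \ref{thm:tilting} applies. This includes exterior algebras and mesh categories of type $\mathbb A$; see \cite[Section 4]{GHJS24}.
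\end{prt}
\end{exa}

We end with $N$-complexes, for $N\geq2$. Here $\Q$ has objects $n\in\mathbb Z$ and arrows $n\to n-1$, any $N$ consecutive ones composing to zero, and we write $N$ in place of the superscript $\Q$. Let $\mathrm T_{N-1}(A)$ be the ring of triangular $(N-1)\times(N-1)$ matrices over $A$, and let $\stab^N(\GP A)$ be the stable category of chains of $N-2$ admissible monomorphisms in $\GP A$. The first equivalence below is due to Bahiraei, Hafezi and Nematbakhsh \cite{BHN16}, and the second is \cite[Theorem 4.7]{Lia26}. Theorem \ref{thm:tilting} recovers both and adds the third.

\begin{cor}
For $N\geq2$ there are triangle equivalences
\begin{gather*}
K^N(\Prj A)\simeq K(\Prj{\mathrm T_{N-1}(A)}),\qquad K^N_{\tac}(\Prj A)\simeq\stab^N(\GP A),\\
\Ddef^N(A)\simeq\Ddef(\mathrm T_{N-1}(A)).
\end{gather*}
\end{cor}

\begin{proof}
For $0\leq r\leq N$, let $Y_r=\Q(0,-)/\rr^r(0,-)$, so that $Y_0=0$ and $Y_N$ is projective. Put $Y=Y_1\oplus\cdots\oplus Y_{N-1}$. For $0<r<N$, one has $Y_r=\Cok_0T_r$, where $T_r$ is the acyclic complex
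$$\cdots\to\Q(-N,-)\to\Q(-r,-)\to\Q(0,-)\to\Q(N-r,-)\to\Q(N,-)\to\cdots$$
with $\Q(0,-)$ in degree $0$. For $0<s<N$, the complex $\nabla_{T_r}Y_s$ is $Y_s(0)\to Y_s(-r)$. It is $\kk$ in degree $0$ if $r\geq s$, and it is contractible if $r<s$. Hence $\sHom(Y,\Sigma^nY)=0$ for $n\neq0$, and the projections $Y_r\to Y_s$ with $r\geq s$ form a basis of $\Gamma=\sEnd(Y)$. So $\Gamma\cong\mathrm T_{N-1}(\kk)\cong\Gamma^{\op}$. This is a path algebra, so it has projective dimension at most one as a bimodule.

For $1\leq r\leq N$, the kernel of $Y_r\to Y_{r-1}$ is $\Sl{1-r}$. Translates of $T_1$ show that $\Sigma^2\Sl n\cong\Sl{n+N}$. The thick subcategory generated by $Y$ therefore contains all stalks, and $Y$ is a tilting object by Lemma \ref{lem:filtration}.

Now apply Theorem \ref{thm:tilting}. For the second equivalence, view $\mathrm T_{N-1}(A)$-modules as chains of $N-2$ homomorphisms of $A$-modules. By \cite[Theorem 3.5.1]{EHS13}, such a chain is Gorenstein projective if and only if its maps are injective and its terms and their successive cokernels are Gorenstein projective. Thus $\stab(\GP{\mathrm T_{N-1}(A)})=\stab^N(\GP A)$.
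\end{proof}

\end{document}
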